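\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{tcolorbox}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\poly}{\operatorname{poly}}

\title{\Large Learning-Augmented Algorithms for Approximate Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much weak predictions help in coloring a $q$-colorable graph. Without predictions, all known polynomial-time algorithms use $n^{\Omega(1)}$ colors even for $q=3$. A recent preprint shows that every constant number of colors is NP-hard to achieve, and so is an independent set of linear size.

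We overcome these barriers with an oracle that leaks a little information about a fixed proper coloring. If it reveals the color of each vertex with probability $\eps$, we use $O_q(\eps^{-1}\log(2/\eps))$ colors for every fixed $q$, independently of $n$. For unrestricted $q$ we use $O(q\log n/\eps)$ colors, which is an $O(\log n/\eps)$-approximation of the chromatic number. If the oracle only gives noisy colors with bias $\eps$, then for fixed $q$ we color all but an arbitrarily small fraction of the vertices with constantly many colors, and all vertices with $2^{O_q(\log^* n)}\poly(1/\eps)$ colors. All these algorithms run in polynomial time.

For fixed $q$, both algorithms that color the whole graph can be run in a single pass over an edge stream with $O_q(\eps^{-2}n\log n)$ words of space.
\end{abstract}

\section{Introduction}

In approximate graph coloring we are given an $n$-vertex graph that has a proper coloring with $q$ colors, and we must find a proper coloring with as few colors as we can. Few problems have a wider gap between what exists and what can be found. Already for $q=3$, four decades of work have only lowered the exponent in a bound of the form $n^{c}$ \cite{Wig83,KMS98,KTY24}. Finding a $5$-coloring of a $3$-colorable graph is NP-hard \cite{BBKO21}, and hardness for every constant was long known under a variant of the Unique Games Conjecture \cite{DMR09}. A recent preprint \cite{Ope26} removes the conjecture. It shows that, for every fixed $\delta>0$, it is NP-hard even to find an independent set of size $\delta n$ in a $3$-colorable graph. When $q$ is unrestricted, the chromatic number is NP-hard to approximate within $n^{1-\delta}$ \cite{Zuc07}.

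The problem is also difficult when the edges arrive as a stream. Even with unlimited computation, distinguishing $q$-colorable graphs from graphs of chromatic number $2^{\Omega(q)}$ in one pass takes $n^{2-o(1)}$ space \cite{ASY26}.

\emph{Learning-augmented algorithms} try to get around such barriers by using unreliable predictions about a solution. Svensson asked whether predictions that are barely better than random can beat the hardness threshold of MAX-CUT. Cohen-Addad et al.\ \cite{CdG24} showed that they can, and Dong, Peng and Vakilian \cite{DPV25} showed the same for the space barrier of streaming MAX-CUT.

We use the two prediction models of \cite{CdG24,GMM25}, with $q$ colors in place of two sides. Fix an unknown proper $q$-coloring $\chi^*$. Independently for each vertex $v$, the oracle reports $\chi^*(v)$ with probability $\eps$. Otherwise it reports a blank (\emph{partial predictions}) or a uniformly random color (\emph{noisy predictions}). We ask the coloring counterpart of Svensson's question.

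\begin{center}
\begin{tcolorbox}[colback=white, colframe=lightgray, width=\textwidth]
\emph{Given predictions with an arbitrarily small constant $\eps$, can a $q$-colorable graph be colored in polynomial time with a number of colors that does not grow with $n$?}
\end{tcolorbox}
\end{center}

\subsection{Our Results}

For partial predictions the answer is yes. Throughout, $O_q(\cdot)$ hides factors that depend only on $q$. The exponents of our running times do not depend on $\eps$.

\begin{theorem}\label{thm:partial}
Given partial predictions with rate $\eps$, one can find in polynomial time, with probability at least $1-1/n$, a proper coloring with
\begin{enumerate}
\item[(a)] $O_q(\eps^{-1}\log(2/\eps))$ colors, for every fixed $q$;
\item[(b)] $O(q\,\eps^{-1}\log n)$ colors, when $q$ is part of the input.
\end{enumerate}
\end{theorem}

Noisy predictions are harder to use, because no single answer can be trusted.

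\begin{theorem}\label{thm:noisy}
Fix $q$. Given noisy predictions with bias $\eps$, one can find in polynomial time
\begin{enumerate}
\item[(a)] for any $\eta\in(0,1)$, a proper partial coloring with $O_q(\eps^{-2}\log(2/\eta))$ colors that leaves at most $\eta n$ vertices uncolored in expectation;
\item[(b)] with probability at least $1-1/n$, a proper coloring of all vertices with
\[
2^{O_q(\log^*\Delta)}\cdot\eps^{-2}\log^q(2/\eps)
\]
colors, where $\Delta\ge3$ is an upper bound on the maximum degree.
\end{enumerate}
\end{theorem}

Part (a) yields an independent set of linear expected size, so noisy predictions also break the hardness of \cite{Ope26}. Part (b) falls short of a constant. It replaces $n^{\Omega(1)}$ by a function that grows more slowly than any fixed number of iterated logarithms, and we do not know whether that function can be removed.

\begin{theorem}\label{thm:stream}
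Fix $q$. The bounds of Theorems~\ref{thm:partial}(a) and~\ref{thm:noisy}(b) can be achieved, with probability at least $1-2/n$, in polynomial time and a single pass over an insertion-only stream, using $O_q(\eps^{-2}n\log n)$ words of space. With exponential-time postprocessing, $O_q(1)$ colors suffice in both models, independently of $\eps$.
\end{theorem}

Our algorithms can check the coloring that they output. Bad predictions may therefore make them fail, but never make them return an improper coloring. We assume that $\eps$ is known.

Our starting point is the degree split of \cite{DPV25}. There, a sum of noisy predictions is trusted when no single vertex has much influence on it, and the remaining vertices are placed greedily. We apply this to the sum over a neighborhood. A vertex with many neighbors learns from their predictions one color that it does \emph{not} have. We group the vertices by what they have learned and repeat inside each group. A vertex can rule out only $q-1$ colors, so after $q$ rounds each group has low degree and can be colored greedily.

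Done directly, this needs a degree threshold of order $\log n$, and the number of colors is at least that threshold. Most of the work goes into lowering it. Some vertices then learn nothing, or learn something false, and these failures are strongly correlated, since many vertices may consult the same neighbors. For partial predictions we show that the dense part of the set of failures splits into components of size $O(\log n)$, whatever the degrees are. For noisy predictions we choose the consulted neighbors so that no vertex has much total influence. This confines the errors to components that exhaustive search can repair, and it lets us reduce the maximum degree from $\Delta$ to $\poly\log\Delta$.

\subsection{Related Work}

Partial and noisy predictions were introduced for MAX-CUT and constraint satisfaction problems in \cite{CdG24,GMM25}, and were brought to streams in \cite{DPV25,DPVVX26}. The offline result closest to ours is that of Braverman et al.\ \cite{BDSW24}. They add up noisy predictions over neighborhoods to obtain an $\tilde O(\sqrt\Delta/\eps)$-approximation for maximum independent set. Aamand et al.\ \cite{ACG25} give constant-factor guarantees for independent set and other problems in a stronger model, with predictions on every edge. Predictions have been used for \emph{online} coloring \cite{ABM24}, where the obstacle is lack of information about the future. We know of no earlier work on the offline or streaming problem in the models above.

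In streams without predictions, $\Delta+1$ colors can be achieved in near-linear space \cite{ACK19}. The regime of few colors was opened in \cite{ASY26}. Thoumi \cite{Tho26} recently distinguished $3$-colorable graphs from graphs that are not $6$-colorable in truly subquadratic space.

Several of our ingredients are classical. Using the fact that a neighborhood needs fewer colors, and treating low degrees greedily, is due to Wigderson \cite{Wig83}. Guessing the colors of a dominating set is due to Edwards \cite{Edw86}. Showing that failures form small components and then solving these separately is the shattering method of Beck \cite{Bec91}; see also \cite{BEPS16}. The counting in Lemma~\ref{lem:core} is in the style of Kleitman and Winston \cite{KW82}.

\section{Preliminaries and Problem Statement}

\paragraph{Notations.}
The input $G=(V,E)$ is a simple graph on $n$ vertices, and $3\le q\le n$. For a graph $H$ and a vertex set $X$, we write $H[X]$ for the induced subgraph, $N[X]$ for $X$ together with its neighbors, and $\Ball_r(X)$ for the set of vertices within distance $r$ of $X$. We call $X$ \emph{connected} if $H[X]$ is. We write $\log^*x$ for the number of times $\ln$ must be applied to $x$ to reach a value at most $1$. If every subgraph of $H$ has a vertex of degree less than $D$, then the greedy algorithm colors $H$ with $D$ colors.

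\paragraph{Concentration.}
We use two standard bounds. If a sum of $m$ independent variables in $[-1,1]$ has mean $\mu\ge0$, then it is nonpositive with probability at most $e^{-\mu^2/(2m)}$ (Hoeffding). If a sum of independent indicators has mean at most $T$, then it is at least $6T$ with probability at most $2^{-6T}$ (Chernoff). For overlapping families of variables we use the following form of H\"older's inequality.

\begin{theorem}[Finner \cite{Fin92}]\label{thm:finner}
Let $(Y_w)_w$ be independent. Let $f_v\ge0$ be a function of $(Y_w)_{w\in S_v}$, and let $y_v>0$ satisfy $\sum_{v:\,w\in S_v}y_v\le1$ for every $w$. Then $\E\prod_v f_v\le\prod_v\big(\E f_v^{1/y_v}\big)^{y_v}$.
\end{theorem}

\paragraph{Counting Connected Sets.}
\begin{lemma}[see \cite{BCKL13}]\label{lem:trees}
In a graph of maximum degree at most $d$, where $d\ge1$, each vertex lies in at most $(ed)^s$ connected sets of size $s$.
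\end{lemma}

\paragraph{Problem Statement.}
The algorithm receives $G$, $q$, $\eps\in(0,1]$, and a vector $Y$ generated from a fixed proper coloring $\chi^*:V\to[q]$. The entries $Y_v$ are independent and are drawn only once. With probability $\eps$ we have $Y_v=\chi^*(v)$. Otherwise $Y_v=\bot$ for a \emph{partial prediction with rate $\eps$}, and $Y_v$ is uniform in $[q]$ for a \emph{noisy prediction with bias $\eps$}. For $q=2$ the second model is that of \cite{DPV25}, with $\eps$ rescaled. In the streaming setting each edge arrives once, in an arbitrary order that does not depend on $Y$.

Our algorithms work in rounds, and each round needs predictions that are independent of the earlier ones. These can be made from $Y$. The proof is in Appendix~\ref{app:split}.

\begin{lemma}\label{lem:split}
From a partial prediction with rate $\eps$, one can generate independent partial predictions with rates $\beta_1,\dots,\beta_k$ whenever $\sum_i\beta_i\le\eps$. From a noisy prediction with bias $\eps$, one can generate independent noisy predictions with biases $\beta_1,\dots,\beta_k$ whenever $q\sum_i\beta_i\le\eps$. This takes time $\poly(q^k)$ per vertex.
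\end{lemma}

\paragraph{Labels.}
A \emph{label} is a sequence of distinct colors. The label $s(v)$ of a vertex lists the colors that $v$ has ruled out. It starts empty and grows by appending. We call $v$ \emph{wrong} if $\chi^*(v)$ occurs in $s(v)$. A vertex whose label has length $q$ is always wrong. The number of labels of length less than $q$ is $\sum_{k=1}^q q!/k!<2\,q!$.

Given labels on a graph $H$, the \emph{level-$i$ graph} $H_i$ consists of the vertices whose label has length $i-1$, and of those edges of $H$ between them whose endpoints have the same label. We always form $H_i$ at the start of round $i$.

\section{The Simple Case of Partial Predictions}\label{sec:partial}

A revealed color is always correct, so each neighbor of a revealed vertex can safely rule that color out. We first use this once, for unrestricted $q$.

\begin{proof}[Proof of Theorem~\ref{thm:partial}(b)]
Let $L(u)$ be the set of colors that are not revealed on any neighbor of $u$. Then $\chi^*(u)\in L(u)$. Put $T=4\ln n/\eps$. If $u$ has more than $T$ neighbors of true color $c$, then $\Pr[c\in L(u)]\le(1-\eps)^T\le n^{-4}$. Hence, with probability at least $1-n^{-2}$, the indicator vector of $\chi^*$ satisfies the following linear system in nonnegative variables $x_{v,c}$:
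\[
\sum_{c}x_{v,c}=1\ \ \text{for all }v,\qquad
x_{v,c}=0\ \ \text{if }c\notin L(v),\qquad
\sum_{v:\,uv\in E}x_{v,c}\le T\ \ \text{if }c\in L(u).
\]
Find any solution, and put each vertex $v$ independently in part $c$ with probability $x_{v,c}$. By the Chernoff bound and a union bound, with probability at least $1-n^{-2}$ every $u$ has fewer than $6T$ neighbors in part $c$ for every $c\in L(u)$. This includes the part that contains $u$. Coloring the $q$ parts greedily with disjoint palettes uses at most $q\lceil6T\rceil$ colors.
\end{proof}

For fixed $q$ we remove the factor $\log n$ by ruling out one color per round. See Algorithm~\ref{alg:partial}, in which
\[
p=\eps/q,\qquad \delta=\frac{p}{8\ln(e/p)},\qquad D=\lceil30/\delta\rceil .
\]

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Require Graph $G$, independent partial predictions $Y^1,\dots,Y^{q-1}$ with rate $p$
\Ensure A proper coloring of $G$
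\For{$i=1,\dots,q-1$}
\State Form the level-$i$ graph $G_i$.
\State Each vertex with a $G_i$-neighbor $w$ such that $Y^i_w\ne\bot$ appends $Y^i_w$, for one such $w$.
\EndFor
\For{each final label $s$, with a separate palette}
\State In the graph induced by the vertices labeled $s$, repeatedly remove a vertex of degree $<D$.
\State Color the removed vertices greedily with $D$ colors.
\State Fail if a remaining component has more than $20\ln n/p$ vertices.
\State Cut each remaining component into at most $\lceil20/p\rceil$ blocks of at most $\lceil\ln n\rceil$ vertices.
\State Color the $j$-th block of each component by exhaustive search, with the $j$-th set of $q$ new colors.
\EndFor
\end{algorithmic}
\caption{Coloring with partial predictions}
\label{alg:partial}
\end{algorithm}

The analysis rests on the next lemma, which makes no assumption on the degrees.

\begin{lemma}\label{lem:core}
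Let $H$ be a graph on at most $n$ vertices. Let $W$ contain each vertex independently with probability $p$, and let $S$ be the set of vertices with no neighbor in $W$. With probability at least $1-n^{-3}$, every connected $K\subseteq S$ such that $H[K]$ has minimum degree at least $D$ satisfies $|K|\le20\ln n/p$.
\end{lemma}

\begin{proof}
Let $K$ be such a set and let $k=|K|$, so that $k>D$. We first find a small connected subset of $K$ with a large neighborhood.

Take a maximal set $P\subseteq K$ whose vertices are at pairwise distance at least $3$ in $H[K]$. Their neighborhoods in $H[K]$ are disjoint, so $|P|\le k/D$. Next, pick $\lceil k/D\rceil$ vertices of $K$ independently and uniformly at random. A given vertex of $K$ is adjacent to none of them with probability at most $(1-D/k)^{k/D}<1/2$. So there is a set $Q\subseteq K$ with $|Q|\le2k/D$ and $|N[Q]|\ge k/2$.

Every vertex of $K$ is within distance $2$ of $P$ in the connected graph $H[K]$. Therefore $P\cup Q$ has a spanning tree whose edges correspond to paths of length at most $5$ in $H[K]$. Adding the inner vertices of these paths gives a connected set $X\subseteq K$ with $|X|\le15k/D$. Writing $m=|N[X]|$, we have
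\[
m\ge k/2\qquad\text{and}\qquad|X|\le30m/D\le\delta m .
\]
Every vertex of $N[X]$ has a neighbor in $K\subseteq S$, so $N[X]\cap W=\emptyset$. For a fixed $X$ this has probability at most $e^{-pm}$.

We now count the candidates for $X$. Start a list with one vertex of $X$ and scan the list in order. For each scanned vertex, record whether it lies in $X$. If it does, append its unlisted neighbors in a fixed order. The final list is $N[X]$. The record is a binary string of length $m$ with at most $\delta m$ ones, and together with the first vertex it determines $X$. So there are at most $n(e/\delta)^{\delta m}$ candidates for each $m$. With $\ell=\ln(e/p)\ge1$,
\[
\delta\ln(e/\delta)=\frac{p}{8\ell}\big(\ell+\ln(8\ell)\big)\le\frac p2 .
\]
If $k>20\ln n/p$ then $m>10\ln n/p$. Summing over at most $n$ values of $m$, the probability that such an $X$ exists is at most $n\cdot n\cdot e^{-(p/2)\cdot10\ln n/p}=n^{-3}$.
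\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}(a)]
Lemma~\ref{lem:split} supplies the predictions. We claim that no vertex ever becomes wrong. Indeed, $v$ appends the true color of a neighbor $w$, and this differs from $\chi^*(v)$. The result is a valid label, because $w$ had the same label as $v$ and was not wrong. Consequently, vertices that share a label of length $q-1$ have the same true color, and they form an independent set.

The vertices whose final label has length $i-1\le q-2$ are those with no $G_i$-neighbor revealed by $Y^i$. The graph $G_i$ is determined by $Y^1,\dots,Y^{i-1}$, so Lemma~\ref{lem:core} applies to it. Hence the algorithm fails with probability at most $qn^{-3}\le1/n$.

Each block is $q$-colorable and is colored in time $q^{\lceil\ln n\rceil}\poly(n)$. Different components of the same label have no edges between them, so the coloring is proper. It uses at most $2\,q!\,(D+q\lceil20/p\rceil)=O_q(\eps^{-1}\log(2/\eps))$ colors.
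\end{proof}

\section{Our Algorithm for Noisy Predictions}\label{sec:noisy}

We now replace the revealed neighbor by a vote among many neighbors. We first describe a labeling process and bound how its errors spread. Section~\ref{sec:most} uses it to color most vertices, Section~\ref{sec:all} to color all of them, and Section~\ref{sec:stream} adapts it to streams.

Throughout, $\beta$ is the bias of the predictions used in one round, and
\[
a=\frac{\beta^2}{8q^2}.
\]
For a label $s$ of length less than $q$, the \emph{winner} of a set $S$ is the color outside $s$ that is predicted most often on $S$. Ties go to the smaller color.

\begin{lemma}\label{lem:vote}
Let $S$ be a fixed nonempty set of neighbors of $v$, and let $s$ be a fixed label. Suppose that at least half of the vertices of $S$ have their true color outside $s$. Then the winner of $S$ equals $\chi^*(v)$ with probability at most $e^{-a|S|}$.
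\end{lemma}

\begin{proof}
Some color $c$ outside $s$ is the true color of at least $|S|/(2q)$ vertices of $S$. No vertex of $S$ has true color $\chi^*(v)$, so $c\ne\chi^*(v)$. For $w\in S$, the variable $\mathbf 1[Y_w=c]-\mathbf 1[Y_w=\chi^*(v)]$ has mean $\beta$ if $\chi^*(w)=c$, and mean $0$ otherwise. The sum of these variables thus has mean at least $\beta|S|/(2q)$. It must be nonpositive for $\chi^*(v)$ to win, and Hoeffding's bound gives the claim.
\end{proof}

\paragraph{Offline Implementation.}
A \emph{selection rule} with parameters $T$ and $\lambda\ge1$ is a deterministic procedure. Given a graph, it chooses a set of \emph{movers}, and for each mover $v$ a \emph{sample} $S(v)$ of at least $T$ neighbors, such that
\begin{equation}\label{eq:load}
\sum_{v:\ w\in S(v)}\frac1{|S(v)|}\le\lambda\qquad\text{for every vertex }w .
\end{equation}
Condition \eqref{eq:load} limits the total influence of each vertex. It plays the role that the bound on the maximum degree plays in \cite{DPV25}. Algorithm~\ref{alg:label} gives the labeling process for a subgraph $H$ of $G$.

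\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Require Graph $H$, a selection rule, independent noisy predictions $Y^1,\dots,Y^q$ with bias $\beta$
\Ensure A label for every vertex
\For{$i=1,\dots,q$}
\State Apply the rule to the level-$i$ graph $H_i$, obtaining movers $v$ and samples $S_i(v)$.
\State Each mover $v$ appends to $s(v)$ the winner of $S_i(v)$ under $Y^i$.
\EndFor
\State \Return the labels, and the \emph{overflow} set $F$ of vertices whose label has length $q$
\end{algorithmic}
\caption{The labeling process}
\label{alg:label}
\end{algorithm}

Let $B_i$ be the set of vertices that are wrong after round $i$. Then $B_0=\emptyset$ and $F\subseteq B_q$. Call a mover $v$ \emph{unlucky in round $i$} if it appends $\chi^*(v)$ although at most half of $S_i(v)$ lies in $B_{i-1}$. Let $U_i$ be the set of these movers, and for a vertex set $X$ put
\[
Z(X)=\sum_{i=1}^q|U_i\cap X| .
\]
Conditioned on $Y^1,\dots,Y^{i-1}$, the movers of round $i$, their samples and the set $B_{i-1}$ are all fixed. The event $v\in U_i$ then depends only on the entries of $Y^i$ in $S_i(v)$. All vertices of $S_i(v)$ have the same label as $v$, so Lemma~\ref{lem:vote} gives, for every mover $v$,
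\begin{equation}\label{eq:unlucky}
\Pr[v\in U_i\mid Y^1,\dots,Y^{i-1}]\le e^{-a|S_i(v)|}\le e^{-aT}.
\end{equation}

A vertex can also become wrong by consulting wrong vertices. The next lemma traces every error back to nearby unlucky vertices. Distances are taken in $H$.

\begin{lemma}\label{lem:spread}
Every $K\subseteq F$ satisfies $|K|\le(3\lambda)^{q-1}Z(\Ball_{q-1}(K))$. In particular, every vertex of $F$ is within distance $q-1$ of an unlucky vertex.
\end{lemma}

\begin{proof}
Put $K_q=K$, and $K_{i-1}=B_{i-1}\cap N[K_i]$ for $i=q,\dots,1$. Then $K_0=\emptyset$ and $K_i\subseteq B_i\cap\Ball_{q-i}(K)$.

Consider $v\in K_i$. If $v\in B_{i-1}$, then $v\in K_{i-1}$. Otherwise $v$ appended $\chi^*(v)$ in round $i$. In that case either $v\in U_i$, or more than half of $S_i(v)$ lies in $B_{i-1}$ and hence in $K_{i-1}$. By \eqref{eq:load}, the number of movers of the last kind is at most
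\[
\sum_v\frac{2\,|S_i(v)\cap K_{i-1}|}{|S_i(v)|}\le2\lambda|K_{i-1}| .
\]
Thus $|K_i|\le3\lambda|K_{i-1}|+|U_i\cap K_i|$. Unrolling this recurrence proves the first claim. The second is the case $|K|=1$.
\end{proof}

\subsection{Warm-up: Coloring Most Vertices}\label{sec:most}

\paragraph{Overview of the Algorithm.}
If some vertices may stay uncolored, we can enforce \eqref{eq:load} by a quota. Few vertices reach the quota, and we set these aside, as \cite{DPV25} sets aside its few vertices of high degree.

\begin{proof}[Proof of Theorem~\ref{thm:noisy}(a)]
Let $\beta=\eps/q^2$, as Lemma~\ref{lem:split} allows, and put
\[
\lambda=\lceil2q/\eta\rceil,\qquad T=\big\lceil a^{-1}\ln\big(2q(3\lambda)^{q-1}/\eta\big)\big\rceil .
\]
Run Algorithm~\ref{alg:label} on $G$ with the following rule. Call a vertex \emph{full} once it belongs to $\lambda T$ samples of the current round. Scan the vertices in a fixed order. If $v$ has at least $T$ neighbors that are not yet full, make it a mover and let $T$ of them be its sample. This rule satisfies \eqref{eq:load}.

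Leave uncolored the vertices of $F$ and all vertices that become full in some round. The samples of a round have total size at most $nT$, so at most $n/\lambda$ vertices become full in that round. This gives at most $\eta n/2$ full vertices in all. By Lemma~\ref{lem:spread} and \eqref{eq:unlucky},
\[
\E|F|\le(3\lambda)^{q-1}\,qn\,e^{-aT}\le\eta n/2 .
\]

Any other vertex has a final label of some length $i-1<q$, and was not a mover in round $i$. So it has fewer than $T$ neighbors with the same final label that never became full. Greedy coloring, with a separate palette for each label, uses at most $2\,q!\,T=O_q(\eps^{-2}\log(2/\eta))$ colors.
\end{proof}

\subsection{Coloring All Vertices}\label{sec:all}

\paragraph{Overview of the Algorithm.}
To color every vertex we need a rule that sets nobody aside. Always choosing a vertex of maximum degree as the next mover gives such a rule, with $\lambda=1+\ln\Delta$. For $T$ of order $\log\Delta$, the overflow set then has components of size $\poly\log\Delta\cdot\log n$. These may be too large to color by exhaustive search. They are small enough, however, for exhaustive search to reduce their degree to $\poly\log\Delta$. We repeat this degree reduction $\log^*\Delta$ times.

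\begin{theorem}\label{thm:reduce}
Fix $q$. Let $H$ be a subgraph of $G$ with maximum degree at most $\Delta$, where $3\le\Delta\le n$. Given $q$ independent noisy predictions with bias $\beta$, one can find in polynomial time, with probability at least $1-2n^{-4}$, a partition of $V(H)$ into at most $4\,q!$ parts that each induce maximum degree at most
\[
b\,(\ln\Delta)^q,\qquad\text{where }b=160\cdot6^q q^3/\beta^2 .
\]
\end{theorem}

We use the parameters
\[
\lambda=1+\ln\Delta,\qquad T=\lceil7q\lambda/a\rceil,\qquad A=20q(3\lambda)^q/a .
\]
The \emph{peeling rule} works as follows. While the graph has a vertex of degree at least $T$, take a vertex $v$ of maximum degree, make it a mover, let its current neighbors be its sample, and delete it.

\begin{lemma}\label{lem:peel}
On graphs of maximum degree at most $\Delta$, the peeling rule satisfies \eqref{eq:load}. The vertices that are not movers induce a graph of maximum degree less than $T$.
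\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be the movers whose samples contain $w$, in order of deletion. Then $m\le\Delta$. Just before $v_j$ is deleted, $w$ is present and is adjacent to $v_j,\dots,v_m$. Since $v_j$ has maximum degree at that moment, $|S(v_j)|\ge m-j+1$. The sum in \eqref{eq:load} is therefore at most $1+\frac12+\dots+\frac1m\le\lambda$. The second claim is the stopping condition.
\end{proof}

\begin{lemma}\label{lem:shatter}
Run Algorithm~\ref{alg:label} on $H$ with the peeling rule. With probability at least $1-2n^{-4}$, every component of $H[F]$ has at most $A\ln n$ vertices.
\end{lemma}

\begin{proof}
A ball of radius $r$ around a vertex of $H$ has at most $\Delta^{r+1}$ vertices. Call a vertex set $P$ a \emph{net} if its vertices are at pairwise distance at least $2q+1$, and $P$ is connected in the graph that joins vertices at distance at most $4q+1$. Nets depend only on $H$. By Lemma~\ref{lem:trees}, there are at most $n(e\Delta^{4q+2})^s$ nets of size $s$. Put $s_0=\lceil5\ln n/\ln\Delta\rceil$. We will use that $aT\ge7q+7q\ln\Delta$.

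\medskip\noindent
\emph{Step 1: with probability at least $1-n^{-4}$, no net of size $s_0$ lies in $F$.}
Fix such a net $P$. If $P\subseteq F$, then by Lemma~\ref{lem:spread} we can choose, for each point of $P$, a vertex within distance $q-1$ of it and a round in which that vertex is unlucky. There are at most $(q\Delta^q)^{s_0}$ possible choices.

Fix one choice. The chosen vertices are at pairwise distance at least $3$, so their samples are disjoint. Hence the events assigned to the same round are independent, conditioned on the earlier rounds. Applying \eqref{eq:unlucky} round by round, all $s_0$ events occur with probability at most $e^{-aTs_0}$. The union bound gives
\[
n\big(eq\,\Delta^{5q+2}e^{-aT}\big)^{s_0}\le n\Delta^{-s_0}\le n^{-4}.
\]

\medskip\noindent
\emph{Step 2: with probability at least $1-n^{-4}$, every net $P$ of size $s<s_0$ satisfies}
\begin{equation}\label{eq:Z}
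Z(\Ball_{3q}(P))\le58\,q\lambda\ln n/a .
\end{equation}
Fix $P$. Let $X=\Ball_{3q}(P)$, so that $|X|\le s\Delta^{3q+1}$, and let $\theta=a/(2\lambda)$. Condition on the rounds before round $i$. For each mover $v\in X$ of round $i$, put
\[
f_v=e^{\theta\mathbf 1[v\in U_i]},\qquad y_v=\frac1{\lambda|S_i(v)|}\le1 .
\]
By \eqref{eq:load}, these weights meet the hypothesis of Theorem~\ref{thm:finner}. By \eqref{eq:unlucky},
\[
\E f_v^{1/y_v}\le1+e^{-a|S_i(v)|}\,e^{a|S_i(v)|/2}\le1+e^{-aT/2}.
\]
So the conditional expectation of $e^{\theta|U_i\cap X|}$ is at most $\exp(|X|e^{-aT/2})$. Combining the $q$ rounds,
\[
\E e^{\theta Z(X)}\le\exp\big(sq\Delta^{3q+1}e^{-aT/2}\big)\le e^s .
\]
By Markov's inequality, \eqref{eq:Z} fails for $P$ with probability at most $e^sn^{-29q}$. Since $s<s_0$ and $\Delta\ge3$, we have $e^s\le\Delta^s\le n^5$. Summing over all nets and over at most $n$ values of $s$ gives
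\[
n\cdot n\cdot n^5\cdot n^{5(4q+2)}\cdot n^5\cdot n^{-29q}=n^{22-9q}\le n^{-4}.
\]

\medskip\noindent
\emph{Step 3.}
Assume the conclusions of both steps, and let $K$ be a component of $H[F]$. Take a maximal set $P\subseteq K$ whose vertices are at pairwise distance at least $2q+1$ in $H$. Then $K\subseteq\Ball_{2q}(P)$. Since $K$ is connected, $P$ is a net. A net of size at least $s_0$ contains a net of size exactly $s_0$, so $|P|<s_0$ by Step 1. Lemma~\ref{lem:spread} and \eqref{eq:Z} now give
\[
|K|\le(3\lambda)^{q-1}Z(\Ball_{3q}(P))\le(3\lambda)^{q-1}\cdot58\,q\lambda\ln n/a\le A\ln n .\qedhere
\]
\end{proof}

The repair step uses no predictions.

\begin{lemma}\label{lem:guess}
Let $J$ be a $q$-colorable graph on $m$ vertices, and let $R\ge1$ be an integer. In time $q^{qm/R}\poly(m,q)$, one can give each vertex a label of length less than $q$ so that the vertices of each label induce maximum degree less than $R$.
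\end{lemma}

\begin{proof}
Consider the following branching process, which starts from empty labels. In round $i=1,\dots,q$, form the level-$i$ graph $J_i$ with all its vertices unmarked. While some vertex $w$ of $J_i$, marked or not, has at least $R$ unmarked $J_i$-neighbors, branch on a color $c$ outside the label that $w$ had at the start of the round. Append $c$ to the labels of these neighbors and mark them.

Each round branches at most $m/R$ times, so there are at most $q^{qm/R}$ runs. In every run, the vertices left unmarked in a round keep their labels for good, and they induce maximum degree less than $R$ in $J_i$. It remains to find a run in which no label reaches length $q$.

Fix a proper $q$-coloring of $J$, and always choose $c$ to be the color of $w$. By induction, no vertex ever has its own color in its label. Hence the choice is always available, and no label reaches length $q$.
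\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Run Algorithm~\ref{alg:label} with the peeling rule, and fail if the conclusion of Lemma~\ref{lem:shatter} does not hold. Partition the vertices outside $F$ by their labels. By Lemma~\ref{lem:peel}, these parts have maximum degree at most $T-1\le A$.

Apply Lemma~\ref{lem:guess} with $R=\lceil A\rceil$ to each component of $H[F]$. This takes time $q^{q\ln n}\poly(n)$, which is polynomial for fixed $q$. Partition $F$ by the new labels. There are no edges between different components, so these parts also have maximum degree at most $A$.

There are at most $4\,q!$ parts in total. Finally, $\lambda\le2\ln\Delta$ gives $A=160q^3(3\lambda)^q/\beta^2\le b(\ln\Delta)^q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noisy}(b)]
We may assume that $\Delta\le n$. Let $t=\log^*\Delta$ and $\beta=\eps/(q^2t)$. Lemma~\ref{lem:split} supplies $qt$ independent predictions with bias $\beta$ in polynomial time. Define
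\[
\Delta_0=\Delta,\qquad\Delta_{j+1}=\min\{n,\ b(\ln\Delta_j)^q\}.
\]
Start with $H=G$. In step $j=0,\dots,t-1$, apply Theorem~\ref{thm:reduce} to $H$ with degree bound $\Delta_j$ and $q$ unused predictions. Then delete from $H$ all edges between different parts. With probability at least $1-2tn^{-4}\ge1-1/n$, every step succeeds.

Color the final $H$ greedily. Give each vertex the tuple made of its $t$ parts and its greedy color. Each edge of $G$ was either deleted in some step or survives in $H$, so this coloring is proper. It has at most $(4\,q!)^t(1+\Delta_t)$ colors.

It remains to bound $\Delta_t$. Let $M=\ln b$, so that $M\ge q\ge3$ and hence $q\ln M\le M\ln q$. Define $y_0=\ln\Delta$ and $y_{j+1}=\max\{1,\ln y_j\}$. We claim that $\ln\Delta_j\le eqMy_j$. This holds for $j=0$, and inductively
\[
\ln\Delta_{j+1}\le M+q\ln(eqMy_j)\le M(2+2\ln q+\ln y_j)\le eqMy_{j+1}.
\]
Since $y_{t-1}=1$, we obtain $\Delta_t\le b(eq\ln b)^q$. As $b=O_q(t^2/\eps^2)$, the number of colors is $2^{O_q(t)}\eps^{-2}\log^q(2/\eps)$.
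\end{proof}

\subsection{Extension to Streams}\label{sec:stream}

\paragraph{Overview of the Algorithm.}
In one pass we cannot finish a round before starting the next, so each vertex advances at its own pace. Once two labels disagree in some position they disagree forever, and an edge between them can be dropped. Otherwise one label is a prefix of the other. We then store the edge and charge it to the endpoint with the shorter label, for which the other endpoint is a valid voter. A vertex advances after $T$ charges, so it is charged at most $(q-1)T$ times. In Algorithm~\ref{alg:stream} we take $\beta=\eps/(2q^2)$ and $T=\lceil4\ln n/a\rceil$.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\Require A stream of the edges of $G$, independent noisy predictions $Y^1,\dots,Y^{q-1}$ with bias $\beta$
\Ensure Labels, and the graph $H$ of all edges whose endpoints have the same label
\Statex $\triangleright$ \textbf{Preprocessing phase}
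\State Give each vertex an empty label and an empty buffer.
\Statex $\triangleright$ \textbf{Streaming phase}
\For{each edge $uv$, named so that $|s(u)|\le|s(v)|$, with ties broken by vertex index}
\If{$s(u)$ is a prefix of $s(v)$}
\If{$|s(u)|=q-1$} record a failure.
\Else
\State Store $uv$ and add $v$ to the buffer of $u$.
\If{the buffer of $u$ holds $T$ vertices}
\State Append to $s(u)$ the winner of the buffer under $Y^{|s(u)|+1}$, and empty the buffer.
\EndIf
\EndIf
\EndIf
\EndFor
\Statex $\triangleright$ \textbf{Postprocessing phase}
\State Unless a failure was recorded, \Return the labels and the stored edges with equal labels.
\end{algorithmic}
\caption{Computing labels in one pass}
\label{alg:stream}
\end{algorithm}

\begin{lemma}\label{lem:stream}
Algorithm~\ref{alg:stream} stores at most $(q-1)Tn$ edges and records a failure with probability at most $n^{-2}$. If it records none, it stores every edge whose endpoints have the same final label.
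\end{lemma}

\begin{proof}
Each vertex fills its buffer at most $q-1$ times, which gives the space bound. If $u$ and $v$ end with the same label, then at all times one of their labels was a prefix of the other. So the edge $uv$ was either stored or caused a failure.

To bound the probability of failure, fix $1\le i\le q-1$. Consider the part of the state that consists of
\begin{itemize}
\item the first $i-1$ entries of each label, and the numbers $\min\{|s(v)|,i\}$;
\item the buffers of the vertices whose labels have length at most $i-1$.
\end{itemize}
This part determines whether an arriving edge is added to one of these buffers. Appending an entry in a position before $i$ uses only $Y^1,\dots,Y^{i-1}$. A label reaches length $i$ when its buffer fills, whichever color is appended. So this part of the state evolves as a function of the stream and $Y^1,\dots,Y^{i-1}$. In particular, these determine all buffers that are used to compute an $i$-th entry.

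Let $\mathcal E_i$ be the event that no vertex has its true color among the first $i$ entries of its final label. The event $\mathcal E_0$ always holds. Condition on values of $Y^1,\dots,Y^{i-1}$ for which $\mathcal E_{i-1}$ holds. A buffer used for the $i$-th entry of $u$ consists of $T$ neighbors of $u$ whose labels begin with $s(u)$. Their true colors therefore lie outside $s(u)$. By Lemma~\ref{lem:vote} and a union bound, $\mathcal E_i$ fails with conditional probability at most $ne^{-aT}\le n^{-3}$.

Thus $\mathcal E_{q-1}$ holds with probability at least $1-n^{-2}$. On this event, two vertices with the same label of length $q-1$ have the same true color. They are not adjacent, so no failure is recorded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Use Lemma~\ref{lem:split} to make $q-1$ predictions with parameter $\beta$ and one more with parameter $\eps/(2q)$. In the partial model, turn the first $q-1$ into noisy predictions by replacing each blank with a uniformly random color. Run Algorithm~\ref{alg:stream} with these $q-1$ predictions.

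The graph $H$ that it returns is independent of the last prediction, and $\chi^*$ is a proper coloring of $H$. Color $H$ with the last prediction, by Theorem~\ref{thm:partial}(a) or Theorem~\ref{thm:noisy}(b). Give each vertex the pair made of its label and its color in $H$. By Lemma~\ref{lem:stream}, this is a proper coloring of $G$, and the labels multiply the number of colors by less than $2\,q!$. If instead we $q$-color $H$ by exhaustive search, we use fewer than $2q\cdot q!$ colors.

The stored edges take $O_q(\eps^{-2}n\log n)$ words. The predictions and the postprocessing fit within the same bound, since the exhaustive searches reuse their space.
\end{proof}

\section{Conclusion}

Revealing an arbitrarily small constant fraction of a proper coloring is enough to color $q$-colorable graphs with constantly many colors in polynomial time. It also gives a logarithmic approximation of the chromatic number. Noisy predictions give a constant number of colors on almost all vertices, and $2^{O_q(\log^*n)}\poly(1/\eps)$ colors on all of them. For fixed $q$, one pass and near-linear space suffice to color the whole graph.

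The main question we leave open is whether noisy predictions allow a constant number of colors on all vertices. Our algorithm pays a constant factor at each degree scale, because it discards the labels of one scale before starting the next. Keeping them is difficult, since a vertex of very high degree can have many neighbors that made errors at a lower scale. We also do not know whether, with partial predictions, the number of colors can be both independent of $n$ and polynomial in $q$.

\appendix
\section{Proof of Lemma~\ref{lem:split}}\label{app:split}

We treat each vertex $v$ separately, with independent randomness.

\paragraph{Partial Predictions.}
Let $I$ be a random subset of $[k]$ that contains each $i$ independently with probability $\beta_i$. Let $\rho=\Pr[I\ne\emptyset]$, so that $\rho\le\sum_i\beta_i\le\eps$. If $Y_v\ne\bot$, then with probability $\rho/\eps$ we draw $I$ conditioned on being nonempty. In all other cases we take $I=\emptyset$. Overall, $I$ has its unconditioned distribution, and it is nonempty only when $\chi^*(v)$ is known. Set $Y^i_v=Y_v$ for $i\in I$, and $Y^i_v=\bot$ otherwise.

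\paragraph{Noisy Predictions.}
Let $P_c$ be the desired product distribution on $[q]^k$ when the true color is $c$, and let $\bar P$ be the average of $P_1,\dots,P_q$. In coordinate $i$, every symbol has probability either $(1-\beta_i)/q$ or $(1-\beta_i)/q+\beta_i$. The ratio of the smaller value to the larger is at least $1-q\beta_i$. Hence, for all colors $c$ and $c'$, we have pointwise
\[
P_c\ge\prod_i(1-q\beta_i)\,P_{c'}\ge(1-\eps)P_{c'} .
\]
Averaging over $c'$ gives $P_c\ge(1-\eps)\bar P$. Therefore
\[
Q_y=\frac{P_y-(1-\eps)\bar P}{\eps}
\]
is a probability distribution for every $y\in[q]$, and the average of $Q_1,\dots,Q_q$ is $\bar P$. Draw $(Y^1_v,\dots,Y^k_v)$ from $Q_{Y_v}$, which can be tabulated in time $\poly(q^k)$. If $\chi^*(v)=c$, the result has distribution $\eps Q_c+(1-\eps)\bar P=P_c$, as required. \qed

\end{document}
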